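\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\sO{{\cal O}}
\newcommand\sI{{\cal I}}
\newcommand\bC{{\mathbb C}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bP{{\mathbb P}}
\newcommand\proof{\noindent{\bf Proof.\ }}
\newcommand\qed{\hspace*{\fill}Q.E.D.\par\vskip12pt plus 1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Anticanonical nef reduction of threefolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-0.5in}\section*{Introduction}

The curves through very general points of a projective manifold $X$ on which a
nef line bundle $L$ has degree zero are collected in an almost holomorphic
fibration, the nef reduction of $L$. The dimension of its base is the nef
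dimension $n(L)$. For $L=-K_X$ this fibration was expected in \cite{8authors}
to have a holomorphic model. Bauer and Peternell \cite[Theorem 2.1]{BP04}
obtained such a model for threefolds, and showed that $-K_X$ is even semi-ample
if $X$ is rationally connected and $n(-K_X)=1$ or $2$. We give a short proof of
their theorem (Theorem \ref{main}), in which rational connectedness is weakened
to $q(X)=0$.

The difficult case is $K_X^2\equiv 0$. For rationally connected $X$ it is
treated in \cite{BP04} by Riemann--Roch and a separate study of each type of
Mori contraction; for conic bundles this requires a detailed analysis of a
rank 3 direct image bundle. The other threefolds are handled by classifying
them up to \'etale cover, on the basis of \cite{PS98} and \cite{DPS01}. We
replace all this by three observations.
\begin{itemize}
\item If $D$ is nef, then $H^1(X,-D)$ injects into the cohomology of any smooth
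curve on which $D$ is positive. So a single rational curve of small degree
bounds $h^2(-K_X)$, and Riemann--Roch gives a pencil (sect.\ 3).
\item If $n(-K_X)=2$ and the Albanese map contracts the fibers of the nef
reduction, then $-K_X$ becomes semi-ample after adding an ample divisor from
the Albanese torus (sect.\ 4).
\item If it does not contract them, then translation along these fibers extends
to an action of an elliptic curve on $X$, and the quotient map is the nef
reduction (sect.\ 5).
\end{itemize}
The general theorems we quote are stated in sect.\ 1; each of them is also used
in \cite{BP04}. We need no result of that paper, no flips, and no structure
theorem for manifolds with nef anticanonical bundle, not even the surjectivity
of the Albanese map.

We know of no other proof of the theorem; later papers such as \cite{Xi20} and
\cite{Fi21} quote it from \cite{BP04}. The structure of $X$ in the
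non-rationally connected case is now known in all dimensions by Cao \cite{Ca19}
and Cao--H\"oring \cite{CH19}, through the much deeper theory of positivity of
direct images. For anticanonical classes of numerical dimension one,
\cite{LMPTX} proves numerical effectivity in all dimensions, partly by analytic
methods; here we need a pencil. Du \cite{Du26} gets pencils on threefolds in
positive characteristic from Riemann--Roch and an asymptotic bound for
$h^1(-mD)$, proved with stable bundles and thickenings of divisors.

Several ideas below are borrowed. The plan of bounding $h^2(-K_X)$ with the
help of a Mori contraction is that of \cite{BP04}; our contribution to it is
the use of Lemma \ref{inj}, a vanishing argument of Ramanujam's type. Lemma
\ref{descent} is standard and occurs in some form in \cite{Ka85} and
\cite{BP04}. Section 5 adapts Hanamura's treatment of birational automorphisms
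of minimal models \cite{Ha87}. Its step (3) is a special case of a theorem of
Koll\'ar \cite[sect.\ 1]{Ko25}, for which we give a direct argument, and step
(4) is the classical description of actions of abelian varieties due to Nishi
and Matsumura.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

We work over $\bC$ and write $q(X)=h^1(\sO_X)$. A {\it general point} is always
meant in the sense of the nef reduction theorem, i.e.\ as a point outside a
countable union of proper subvarieties. A dominant rational map is {\it almost
holomorphic} if it restricts to a proper morphism between dense Zariski open
sets.

\begin{theorem}[{\cite{8authors}}]\label{nefred}
For a nef divisor $L$ on a normal projective variety $X$ there is an almost
holomorphic map $f_0:X\dashrightarrow B_0$ with connected fibers to a normal
projective variety, unique up to birational equivalence, with the following
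properties.
\begin{enumerate}
\item $L$ is numerically trivial on each compact fiber of dimension
$\dim X-\dim B_0$.
\item An irreducible curve of $L$-degree zero through a general point is
contracted by $f_0$.
\end{enumerate}
\end{theorem}

One puts $n(L)=\dim B_0$ and $\nu(L)=\max\{k \mid L^k\not\equiv0\}$. Then
$\kappa(L)\le\nu(L)\le n(L)$ by \cite[2.2]{Ka85} and \cite[2.8]{8authors}, and
$L$ is called {\it good} if $\kappa(L)=\nu(L)$. If $L$ is semi-ample, the
associated fibration contracts exactly the curves of $L$-degree zero, so it is
a nef reduction and the three numbers agree.

We use the following special cases of Kawamata's base point free theorem and of
the Kawamata--Viehweg vanishing theorem, and a coarse form of Mori's list.

\begin{theorem}[{\cite[6.1]{Ka85}, \cite[1.1]{Fu11}}]\label{bpf}
Let $H$ be a nef divisor on a projective manifold $X$. If $H-K_X$ and $2H-K_X$
are nef and good and have the same numerical dimension, then $H$ is semi-ample.
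In particular $-K_X$ is semi-ample if it is nef and good.
\end{theorem}

\begin{theorem}[{\cite[2.64]{KM98}}]\label{kv}
Let $D$ be a divisor on a projective manifold $Z$. Suppose that $D-\delta G$ is
nef and big for some smooth divisor $G$ and some rational $0\le\delta<1$. Then
$H^i(Z,-D)=0$ for $i<\dim Z$.
\end{theorem}

\begin{theorem}[{\cite[3.3, 3.5]{Mo82}}]\label{mori}
Let $X$ be a smooth projective threefold with $K_X$ not nef. Then there is a
morphism $\varphi:X\to Y$ with $-K_X$ relatively ample which contracts some
surface to a point, or is the blow-up of a smooth curve in a smooth threefold,
or is a conic bundle over a smooth projective surface.
\end{theorem}

\section{The holomorphic reduction}

\begin{theorem}\label{main}
Let $X$ be a smooth projective threefold whose anticanonical bundle is nef.
Then the nef reduction of $-K_X$ is represented by a morphism $f:X\to B$ with
connected fibers onto a normal projective variety, such that
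\begin{enumerate}
\item $K_X$ is numerically trivial on every fiber of $f$;
\item $-K_X\cdot\Gamma>0$ for every irreducible curve $\Gamma$ which passes
through a general point of $X$ and is not contracted by $f$.
\end{enumerate}
If moreover $q(X)=0$, for instance if $X$ is rationally connected, and if
$n(-K_X)=1$ or $2$, then $-mK_X$ is spanned for some $m>0$, and the Stein
factorization of the map given by $|-mK_X|$ serves as $f$.
\end{theorem}

\proof Put $n=n(-K_X)$. For $n=0$ take the constant map and for $n=3$ the
identity.

Let $n=1$. A point of indeterminacy of a map to a curve lies in the closure of
every fiber, so the almost holomorphic map $f_0$ is a morphism. All its fibers
have dimension 2, and (\ref{nefred}) gives (1) and (2). Moreover
$\nu(-K_X)=1$, so for $q(X)=0$ the semi-ampleness follows from Corollary
\ref{nuone}.

For $n=2$ apply Proposition \ref{vertical} if the Albanese map contracts the
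general fiber of $f_0$, and Proposition \ref{horizontal} if it does not. When
$q(X)=0$ we are in the first case, and (\ref{vertical}) says that $-K_X$ is
semi-ample.
\qed

\section{Regular threefolds of numerical dimension one}

\begin{proposition}\label{pencil}
Let $X$ be a smooth projective threefold with $-K_X$ nef, $\nu(-K_X)=1$ and
$q(X)=0$. Then $\kappa(-K_X)=1$.
\end{proposition}

\proof We only have to show $\kappa(-K_X)\ge1$. Since $K_X^3=0$,
Riemann--Roch reads $\chi(-K_X)=3\chi(\sO_X)$. Let $l\subset X$ be a smooth
rational curve with $e=-K_X\cdot l>0$. Serre duality and Lemma \ref{inj} below
give
$$h^2(-K_X)=h^1(2K_X)\le h^1(\sO_{\bP_1}(-2e))=2e-1,$$
and therefore
\begin{equation}
h^0(-K_X)\ \ge\ 3\chi(\sO_X)-2e+1. \tag{$*$}
\end{equation}
We have $\chi(\sO_X)\ge1$, because $q(X)=0$ and $h^3(\sO_X)=h^0(K_X)=0$. So
$h^0(-K_X)\ge2$ as soon as there is a curve $l$ with $e=1$.

Take $\varphi:X\to Y$ as in (\ref{mori}). As $K_X^2\equiv0$, there is no
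surface on which $-K_X$ is ample, so no surface is contracted to a point. A
non-trivial fiber of the blow-up of a curve has $e=1$, and so has a line in a
singular fiber of a conic bundle. Hence we may assume that $\varphi$ is a
smooth $\bP_1$-fibration over a surface.

For a smooth very ample curve $\Gamma\subset Y$, the ruled surface
$Z=\varphi^{-1}(\Gamma)$ has $K_{Z/\Gamma}^2=0$, so that
$$0=K_X^2\cdot Z=(K_{Z/\Gamma}+\varphi^*K_Y|_Z)^2=-4K_Y\cdot\Gamma .$$
Thus $K_Y\equiv0$. Since $q(Y)=0$, the surface $Y$ is K3 or Enriques. Let
$\tilde Y$ be its universal cover, a K3 surface, and let
$\tilde X=X\times_Y\tilde Y$. Then $\chi(\sO_{\tilde X})=2$, and $(*)$, applied
on $\tilde X$ to a fiber $l$ of $\tilde X\to\tilde Y$, yields
$h^0(-K_{\tilde X})\ge3$. The Iitaka dimension does not change under finite
pull-back, so $\kappa(-K_X)\ge1$.
\qed

By (\ref{bpf}) we obtain the following; compare \cite[2.4]{BP04}.

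\begin{corollary}\label{nuone}
In the situation of (\ref{pencil}), $-K_X$ is semi-ample and $n(-K_X)=1$.
\end{corollary}

It remains to prove the lemma behind $(*)$.

\begin{lemma}\label{inj}
Let $D$ be a nef divisor on a smooth projective threefold $X$, and let
$l\subset X$ be a smooth irreducible curve with $D\cdot l>0$. Then the
restriction map $H^1(X,-D)\to H^1(l,-D|_l)$ is injective.
\end{lemma}

\proof Choose an ample divisor $A$ with $\sI_l(A)$ spanned, and let $S$ be the
zero locus of a general section. By Bertini, $S$ is smooth outside $l$. It is
smooth along $l$ as well: the sections of $\sI_l(A)$ generate the rank 2 bundle
$N^*_{l/X}(A)$ on the curve $l$, so a general one has no zero there. As $D+S$
is ample, $H^1(X,-D-S)=0$, and $H^1(X,-D)$ injects into $H^1(S,-D|_S)$.

On $S$ put $P=D|_S+\varepsilon l$, with a rational $0<\varepsilon<1$ so small
that $P\cdot l>0$. On all other curves $P$ is obviously non-negative, so $P$ is
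nef, and $P^2\ge\varepsilon P\cdot l>0$. Now (\ref{kv}) with
$\delta=1-\varepsilon$ gives $H^1(S,-D|_S-l)=0$. Hence $H^1(S,-D|_S)$ injects
into $H^1(l,-D|_l)$.
\qed

\section{Threefolds of nef dimension two I}

\begin{setup}\label{setup}{\rm
From now on $X$ is a smooth projective threefold, $L=-K_X$ is nef and $n(L)=2$.
Let $\alpha:X\to{\rm Alb}(X)$ be the Albanese map. The nef reduction restricts
to a proper submersion $f_0:U\to V$, where $U\subset X$ is Zariski open and $V$
is a smooth surface. We denote its fibers by $C$. They have trivial normal
bundle and $K_X\cdot C=0$, so they are elliptic curves and $L|_C$ is trivial.
Since they are numerically equivalent, $\alpha$ contracts all of them or none.

By (\ref{nefred}), the only irreducible curve of $L$-degree zero through a
general point is the fiber $C$ through that point. So for the first part of
(\ref{main}) it suffices to find a morphism with connected fibers onto a normal
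projective variety which contracts the curves $C$ and on whose fibers $L$ is
numerically trivial.}
\end{setup}

\begin{proposition}\label{vertical}
In (\ref{setup}) assume that $\alpha$ contracts the curves $C$. Let $N$ be the
pull-back of a very ample divisor on ${\rm Alb}(X)$, with $N=0$ if $q(X)=0$.
Then $H=L+N$ is semi-ample, and the associated fibration satisfies (1) and (2)
of (\ref{main}).
\end{proposition}

\proof Let $A$ be very ample on $X$. We first check that $H^2\cdot A>0$. If
$q(X)=0$, this holds because $\nu(L)=1$ is excluded by (\ref{nuone}). If
$q(X)>0$, then $\alpha$ is not constant, so some $G\in|N|$ passes through a
general point $x$. A general member of $|A|$ through $x$ cuts $G$ in a curve
which passes through $x$ and does not contain the fiber $C$ through $x$. This
curve has positive $L$-degree, so $H^2\cdot A\ge L\cdot N\cdot A>0$.

The divisors $H-K_X=2L+N$ and $2H-K_X=3L+2N$ are therefore nef with
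non-trivial square, and they are trivial on the curves $C$. By Lemma
\ref{descent} below, both are good of numerical dimension 2. So $H$ is
semi-ample by (\ref{bpf}). The associated fibration contracts the curves $C$,
as $H\cdot C=0$. Since $L$ and $N$ are nef, each curve it contracts has
$L$-degree zero.
\qed

The following lemma will be needed once more in sect.\ 5.

\begin{lemma}\label{descent}
In (\ref{setup}) there are a normal projective threefold $X'$, a birational
morphism $p:X'\to X$, and a morphism $g:X'\to T$ onto a smooth projective
surface $T\supset V$ extending $f_0$, with the following property. If $D$ is a
nef divisor on $X$ which is trivial on the curves $C$, then
$p^*D\sim_\bQ g^*M$ for a nef $\bQ$-divisor $M$ on $T$. If in addition
$D^2\not\equiv0$, then $\kappa(D)=\nu(D)=2$.
\end{lemma}

\proof Let $T$ be a smooth projective compactification of $V$ to which the map
$V\to{\rm Hilb}(X)$ extends, and let $X'$ be the normalization of the induced
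flat family over $T$. All fibers of $g$ are one-dimensional, and they are
connected since $T$ is normal. The degree of $D$ is constant in a flat family
and $D$ is nef, so $p^*D$ has degree zero on every component of every fiber.

The sheaf $g_*\sO_{X'}(p^*D)$ has rank one. A rational section of it gives a
Cartier divisor $G\sim p^*D$ all of whose components map onto curves in $T$.
For an irreducible curve $\Gamma\subset T$ let $m_\Gamma$ be the minimum of the
numbers ${\rm mult}_Z\,G/{\rm mult}_Z\,g^*\Gamma$, where $Z$ runs through the
components of $g^{-1}(\Gamma)$. Put $M=\sum m_\Gamma\Gamma$. Then $R=G-g^*M$ is
effective and $\bQ$-Cartier, and its support contains no $g^{-1}(\Gamma)$.

If $R\ne0$, then some fiber of $g$ meets the support of $R$ without lying in
it. The fiber being connected, the same is true of one of its components $l$.
Then $p^*D\cdot l=R\cdot l>0$, a contradiction. So $p^*D\sim_\bQ g^*M$, and $M$
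is nef because its pull-back is. If $D^2\not\equiv0$, then $M^2>0$, so $M$ is
big and $\kappa(D)=\nu(D)=2$.
\qed

\section{Threefolds of nef dimension two II}

\begin{proposition}\label{horizontal}
In (\ref{setup}) assume that $\alpha$ does not contract the curves $C$. Then an
elliptic curve $E$ acts on $X$ with the curves $C$ among its orbits, and there
is a morphism $f:X\to B$ onto a normal projective surface whose fibers are the
orbits. It satisfies (1) and (2) of (\ref{main}).
\end{proposition}

\proof (1) {\it The action on $U$.} The image $\alpha(C)$ is a translate of an
elliptic curve in ${\rm Alb}(X)$. Poincar\'e reducibility thus gives a morphism
$a:X\to E=\bC/\Lambda$ to an elliptic curve which has degree $k>0$ on one, and
hence on each, of the curves $C$. Then $a|_C$ is \'etale, so
$(f_0,a):U\to V\times E$ is finite \'etale. Let $v$ be the algebraic vector
field on $U$ which lifts $(0,k\,\partial/\partial z)$.

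Each $a|_C$ has the form $\bC/\Lambda_C\to\bC/\Lambda$ with
$k\Lambda\subset\Lambda_C$, and the flow of $v$ on $C$ is $z\mapsto z+kt$. So
the flow defines an action $\sigma:E\times U\to U$, $(t,x)\mapsto\sigma_t(x)$,
whose orbits are the curves $C$, and
\begin{equation}
a(\sigma_t(x))=a(x)+kt. \tag{$**$}
\end{equation}
This action is algebraic, since its graph is a connected component of the
finite \'etale cover of $E\times U$ given by
$\{(t,x,y)\mid f_0(y)=f_0(x),\ a(y)=a(x)+kt\}$.

\medskip\noindent
(2) {\it Each birational map $\sigma_t:X\dashrightarrow X$ is an isomorphism in
codimension one.} With the notation of (\ref{descent}), choose a projective
manifold $W$ and birational morphisms $s_1,s_2:W\to X'$ such that the maps
$r_i=p\circ s_i$ satisfy $r_2=\sigma_t\circ r_1$. As $\sigma_t$ preserves each
$C$, we have $g\circ s_1=g\circ s_2$. So (\ref{descent}), applied to $L$, gives
$$r_1^*K_X\sim_\bQ r_2^*K_X .$$
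The ramification divisors $R_i\sim K_W-r_i^*K_X$ therefore satisfy
$mR_1\sim mR_2$ for some $m>0$. But $R_1$ is effective and $r_1$-exceptional,
so $h^0(mR_1)=1$ and $R_1=R_2$. Since $r_i$ maps $W\setminus R_i$
isomorphically onto the complement of a set of codimension at least 2 in $X$,
the claim follows.

\medskip\noindent
(3) {\it The action extends to $X$.} Let $G\subset X$ be a prime divisor. The
rational map $\sigma:E\times X\dashrightarrow X$ is defined in codimension one,
hence on a dense open subset of $E\times G$. So there is a $t\in E$ such that
$\sigma$ is defined at $(t,x)$ for general $x\in G$. By (2) we may also assume
that $\sigma_t$ is a local isomorphism at $x$. Then
$$(s,y)\mapsto\sigma_t^{-1}(\sigma(t+s,y))$$
is holomorphic near $(0,x)$, and it equals $\sigma(s,y)$ for $y\in U$. Its
derivative in $s$ at $s=0$ extends $v$ to a neighborhood of $x$.

Thus the rational vector field $v$ has no polar divisor and is holomorphic on
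$X$. As $X$ is compact, its flow is defined on $\bC\times X$. By continuity,
$\Lambda$ acts trivially and $(**)$ holds everywhere. We obtain a holomorphic,
hence algebraic, action $E\times X\to X$.

\medskip\noindent
(4) {\it The quotient.} By $(**)$ the map $a$ is a submersion, so $F=a^{-1}(0)$
is a smooth, possibly disconnected, projective surface. It is stable under the
group $E_k$ of $k$-torsion points. Again by $(**)$, the map
$$E\times F\to X,\qquad (t,y)\mapsto\sigma_t(y),$$
is the pull-back under $a$ of the multiplication $k:E\to E$. Hence
$X=(E\times F)/E_k$, where $u\in E_k$ acts by
$(t,y)\mapsto(t-u,\sigma_u(y))$. The second projection induces a morphism $f$
from $X$ onto the normal projective surface $B=F/E_k$, and the fibers of $f$
are the orbits of $E$. Finally, the degree of $\sigma^*L$ on $E\times\{x\}$ does
not depend on $x$ and vanishes for $x\in U$. So $L$ is numerically trivial on
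every fiber of $f$.
\qed

This completes the proof of Theorem \ref{main}. Both cases of nef dimension two
occur with $-K_X$ not semi-ample.

\begin{example}{\rm
Let $P$ be a non-torsion line bundle of degree $0$ on an elliptic curve $E$,
and let $Z=\bP(\sO\oplus P)$. Then $-K_Z$ is nef with $\nu(-K_Z)=1$. The two
obvious sections are the only curves on which it has degree zero, so
$n(-K_Z)=2$. Let $C$ be another elliptic curve.

\smallskip\noindent
(1) The threefold $Z\times C$ falls under (\ref{horizontal}).

\smallskip\noindent
(2) Let $\iota$ be the involution of $Z\times C$ given by $-1$ on $P$ and $-1$
on $C$. The quotient has transversal $A_1$-singularities along eight disjoint
curves; let $X$ be the crepant resolution obtained by blowing them up. Then
$-K_X$ is nef with $\nu(-K_X)=1$ and $n(-K_X)=2$. The Albanese map is the fiber
bundle $X\to E$, whose fiber is the rational elliptic surface $S$ resolving
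$(\bP_1\times C)/\iota$. So $X$ falls under (\ref{vertical}), and the summand
$N$ cannot be omitted there.

No finite \'etale cover of this $X$ is the product of an elliptic curve and a
rational surface. Indeed, the surface would be $S$, and $n(-K_S)=1$ would force
$n(-K_X)=1$. Thus $X$ is missing from the list in \cite[Theorem 4.2]{BP04}, on
which the original proof for irregular threefolds relies.}
\end{example}

\end{document}
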